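\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\A}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\fp}[1]{\langle #1\rangle}
\newcommand{\card}{\operatorname{card}}
\newcommand{\hdim}{\dim_{\mathrm H}}

\title{Heavy Sequences for Intervals of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0<c<1$, let $\HH(c)$ be the set of real $\A$ such that, for every $n$, at least $cn$ of the numbers $\A,2\A,\dots,n\A$ fall (mod~1) in $[0,c)$. Boshernitzan and Ralston described $\HH(c)$ by continued fractions when $1/c$ is an integer. We describe it for every real $c$: a number $\A$ with partial quotients $a_k$ and convergents $p_k/q_k$ lies in $\HH(c)$ if and only if
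$$
\sum_{k\ \mathrm{odd}}a_{k+1}\fp{-cq_k}\le c
$$
and no $\fp{k\A}$, $k\geq1$, equals $c$. Here $\fp{x}$ is the fractional part of $x$.

We then determine the Hausdorff dimension of $\HH(c)$ for every $c$. For rational $c$ it depends only on the denominator and lies in $(\frac12,1)$. For irrational $c$, with convergents $P_\nu/Q_\nu$, it equals $\frac12$ if the series $\sum_{\nu\ \mathrm{even}}Q_\nu^{-1}\log\log Q_{\nu+1}$ converges, and $0$ if it diverges.

We also answer a question of Boshernitzan and Ralston: for every closed interval $J$ of the circle, some sequence $(kx)_{k\geq1}$ is heavy for $J$.
\end{abstract}

\maketitle

\section{Notation and Results}

Throughout, $\N=\{1,2,\dots\}$ and $0<c<1$. The integer part of a real $x$ is $[x]$, its fractional part is $\fp{x}$, and its distance to $\Z$ is $\|x\|$. Our subject is the set
$$
\HH(c)=\big\{\A\in\R \mid \card\{1\le k\le n\mid \fp{k\A}<c\}\geq cn\ \text{ for all } n\in\N\big\},
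$$
introduced by Boshernitzan and Ralston \cite{BR}. It is convenient to treat the closed interval $[0,c]$ at the same time. Put
$$
D_n(\A)=\card\{1\le k\le n\mid \fp{k\A}\le c\}-cn\qquad(n\geq0),
$$
and
\begin{align*}
\HH^*(c)&=\{\A\in\R\mid D_n(\A)\geq0\ \text{ for all } n\in\N\},\\
\EE(c)&=\{\A\in\R\mid \fp{k\A}=c\ \text{ for some } k\in\N\}.
\end{align*}
The set $\EE(c)$ is countable.

For continued fractions (CF) we follow \cite{Kh}. As in \cite{BR}, we always use the \emph{odd} CF expansion $\A=[a_0;a_1,a_2,\dots]$, whose number of entries $L$ is odd or infinite. Its convergents are $p_k/q_k$, $0\le k<L$. The main theorem of \cite{BR} concerns $\HH_m=\HH(\frac1m)$, $m\in\N$, and states that
\begin{equation}\label{eq:BR}
\A\in\HH_m\iff m\mid a_k\ \text{ for all odd } k<L\iff m\mid q_k\ \text{ for all odd } k<L.
\end{equation}

\begin{definition}\label{def:lower}
The \emph{lower convergents} $r_0<r_1<\cdots$ of $\A$ are $r_0=a_0$ and the fractions
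$$
\frac{p_{k-1}+tp_k}{q_{k-1}+tq_k},\qquad k<L\ \text{ odd},\quad 1\le t\le a_{k+1}.
$$
Their denominators are written $1=n_0<n_1<\cdots$.
\end{definition}

The $n_j$ are the times at which $\fp{n\A}$ attains a new minimum. The $r_j$ end at $\A$ if $\A$ is rational, and converge to $\A$ otherwise.

Our first theorem extends \eqref{eq:BR} to all $c$.

\begin{theorem}\label{thm:crit}
For $0<c<1$ and $\A\in\R$, the following four conditions are equivalent:
\begin{itemize}
\item[\bf (C1)] $\A\in\HH^*(c)$.
\item[\bf (C2)] $\displaystyle\sum_{k<L,\ k\ \mathrm{odd}}a_{k+1}\fp{-cq_k}\le c$.
\item[\bf (C3)] $D_{q_k}(\A)\geq0$ for all odd $k<L$.
\item[\bf (C4)] $\fp{cn_0}\geq\fp{cn_1}\geq\fp{cn_2}\geq\cdots$.
\end{itemize}
Moreover, $\HH(c)=\HH^*(c)\setminus\EE(c)$.
\end{theorem}

For rational $c$ the criterion is purely arithmetic. Let $(x\bmod m)$ denote the residue of $x$ in $\{0,\dots,m-1\}$.

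\begin{corollary}\label{cor:rat}
Let $c=h/m\in(0,1)$ be in lowest terms. Then
$$
\A\in\HH(c)\iff\sum_{k<L,\ k\ \mathrm{odd}}a_{k+1}\cdot(-hq_k\bmod m)<h .
$$
\end{corollary}

\noindent{\bf Examples.}
\begin{enumerate}
\item For $h=1$ every term has to vanish, and we recover \eqref{eq:BR}.
\item $\A\in\HH(\frac23)$ if and only if $3\mid q_k$ for all odd $k<L$, with at most one exception $k$, at which $q_k\equiv1\pmod 3$ and $a_{k+1}=1$. Thus $\frac35=[0;1,1,1,1]$ is in $\HH(\frac23)$ and $\frac47=[0;1,1,2,1]$ is not.
\item For any $c$ and any $n\in\N$, we have $\frac1n\in\HH^*(c)$ if and only if $\fp{cn}\le c$.
\end{enumerate}

It was shown in \cite{BR} that $\hdim\HH(c)>0$ for rational $c$. Our second theorem gives the dimension for all $c$. For irrational $c$, let $P_\nu/Q_\nu$ be the convergents of $c$, and put
$$
\Sigma(c)=\sum_{\nu\geq2,\ \nu\ \mathrm{even}}\frac{\log\log Q_{\nu+1}}{Q_\nu}.
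$$
The even $\nu$ are those with $P_\nu/Q_\nu<c$.

\begin{theorem}\label{thm:dim}
For every $c\in(0,1)$ the set $\HH(c)$ is uncountable. Furthermore:
\begin{itemize}
\item[\rm (A)] If $c=h/m$ in lowest terms, then $\hdim\HH(c)=s_m$, where $s_m=\hdim\HH_m$. One has $\frac12<s_m<1$ and
$$
s_m=\frac12+\frac1{2\sqrt m}+O\Big(\frac{\log m}m\Big).
$$
\item[\rm (B)] If $c$ is irrational and $\Sigma(c)<\infty$, then $\hdim\HH(c)=\frac12$.
\item[\rm (C)] If $c$ is irrational and $\Sigma(c)=\infty$, then every irrational number in $\HH(c)$ is a Liouville number, and $\hdim\HH(c)=0$.
\end{itemize}
\end{theorem}

\begin{remark}
Case (B) includes every irrational $c$ that is not a Liouville number, hence almost every $c$. Case (C) holds for a residual set of $c$, since each condition $\Sigma(c)>R$ defines an open dense subset of the irrationals in $(0,1)$. The parity restriction in $\Sigma(c)$ matters. If $Q_{\nu+1}\le2Q_\nu$ for odd $\nu$ and $Q_{\nu+1}\geq\exp\exp Q_\nu$ for even $\nu$, then $\hdim\HH(c)=0$ while $\hdim\HH(1-c)=\frac12$.
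\end{remark}

Theorem \ref{thm:crit} and Corollary \ref{cor:rat} are proved in Section \ref{sec:crit}. Section \ref{sec:upper} contains the proof of Theorem \ref{thm:dim}, except for the lower bound in (B), which occupies Section \ref{sec:lower}. In the last section we discuss earlier work and settle a question from \cite{BR} about intervals that do not contain $0$ (Theorem \ref{thm:J}).

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

We pass from each lower convergent to the next one. For $j\geq1$, as long as $n_j$ is defined, put
\begin{equation}\label{eq:dj}
d_j=\fp{-c(n_j-n_{j-1})}.
\end{equation}
Each $q_k$ with $k$ odd accounts for $a_{k+1}$ of the differences $n_j-n_{j-1}$. So the sum in {\bf (C2)} equals $\sum_jd_j$.

\begin{lemma}\label{lem:mono}
Each of {\bf (C2)} and {\bf (C4)} is equivalent to
\begin{equation}\label{eq:step}
d_j\le\fp{cn_{j-1}}\quad\text{for all } j\geq1 .
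\end{equation}
When these conditions hold,
\begin{equation}\label{eq:rest}
\fp{cn_j}=c-d_1-\dots-d_j\quad\text{for all } j.
\end{equation}
\end{lemma}

\begin{proof}
We have $cn_j\equiv cn_{j-1}-d_j\pmod1$. If $d_j\le\fp{cn_{j-1}}$, then $\fp{cn_j}=\fp{cn_{j-1}}-d_j$. Otherwise $\fp{cn_j}=\fp{cn_{j-1}}-d_j+1>\fp{cn_{j-1}}$. All the claims follow by induction from $\fp{cn_0}=c$.
\end{proof}

In the next two lemmas $p,p'\in\Z$ and $q,q'\in\N$ satisfy $p'q-pq'=1$, and
$$
\sigma=\fp{cq},\qquad d=\fp{-cq'},\qquad h=cq-\sigma,\qquad h'=cq'+d,\qquad u=q+q'.
$$
Here $h$ and $h'$ are integers, $0\le h<q$ and $0<h'\le q'$. Both proofs use the nonnegative integer
$$
N=q'\sigma+qd=qh'-q'h,
$$
which satisfies
\begin{equation}\label{eq:N}
Np\equiv h\pmod q,\qquad Np'\equiv h'\pmod{q'}.
\end{equation}

\begin{lemma}\label{lem:nec}
If $d>\sigma$ and $\frac{p+p'}{q+q'}\le\A<\frac{p'}{q'}$, then $D_{q'}(\A)<0$.
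\end{lemma}

\begin{proof}
Put $\theta=p'-q'\A$, so that $0<\theta\le1/u$. For $1\le k\le q'$ let $i_k\in\{1,\dots,q'\}$ be congruent to $kp'$ modulo $q'$. The $i_k$ are distinct, and
$$
q'\fp{k\A}=i_k-k\theta,\qquad 0<k\theta<1 .
$$
So $\fp{k\A}\le c$ means $i_k-k\theta\le h'-d$. This fails if $i_k>h'$.

If $i_k=h'$, then $k\equiv N\pmod{q'}$ by \eqref{eq:N}. Since $d>\sigma$, we have $0<N<ud$. Hence $k\le N$ and $k\theta<d$, and the inequality fails again. Therefore $D_{q'}(\A)\le h'-1-cq'=d-1<0$.
\end{proof}

\begin{lemma}\label{lem:suf}
If $d\le\sigma$ and $\frac pq\in\HH^*(c)$, then $\frac{p+p'}{q+q'}\in\HH^*(c)$.
\end{lemma}

\begin{proof}
Put $\beta=\frac pq$ and $\A=\frac{p+p'}{u}=\beta+\frac1{qu}$. Since $D_u(\A)=1-\fp{cu}>0$ and $D_{n+u}(\A)=D_n(\A)+D_u(\A)$, it is enough to prove $D_n(\A)\geq0$ for $0\le n<u$.

Let $i_k=(kp\bmod q)$. For $1\le k<u$ we have $q\fp{k\beta}=i_k$ and $q\fp{k\A}=i_k+k/u$. By \eqref{eq:N}, $i_k=h$ exactly when $k\equiv N\pmod q$. For such $k$ the inequality $k/u\le\sigma$ is equivalent to $k\le N$, because $\sigma u-N=q(\sigma-d)\in[0,q)$. So, for $1\le k<u$,
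\begin{equation}\label{eq:code}
\begin{aligned}
\fp{k\beta}\le c&\iff i_k\le h,\\
\fp{k\A}\le c&\iff i_k<h,\ \text{ or }\ i_k=h\text{ and }k\le N.
\end{aligned}
\end{equation}
In particular $D_n(\A)=D_n(\beta)\geq0$ for $n<\min(N+q,u)$. This finishes the proof if $N\geq q'$. Assume that $N<q'$. Two ranges of $n$ remain.

\smallskip
\noindent{\bf The range $q'\le n<u$.} For $1\le t<q$ we have $i_t\geq1$, and $q'p\equiv-1\pmod q$ gives $i_{q'+t}=i_t-1$. By \eqref{eq:code}, $\fp{(q'+t)\A}\le c$ if and only if $\fp{t\beta}\le c$. Hence $D_{q'+t}(\A)-D_t(\beta)$ has the same value for all $0\le t<q$. We compute it at $t=q-1$:
$$
D_{u-1}(\A)-D_{q-1}(\beta)=(c-\fp{cu})-(c-\fp{cq})=d,
$$
as $\fp{cu}=\sigma-d$. Thus $D_{q'+t}(\A)=D_t(\beta)+d\geq0$.

\smallskip
\noindent{\bf The range $N\le n<q'$.} By \eqref{eq:code}, exactly $h$ of the integers $k=n+1,\dots,n+q$ satisfy $\fp{k\A}\le c$. So $D_n(\A)=D_{n+q}(\A)+\sigma\geq D_{n+q}(\A)$. Adding $q$ repeatedly, we reach the previous range.
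\end{proof}

\begin{lemma}\label{lem:end}
$\HH(c)\cap\EE(c)=\emptyset$.
\end{lemma}

\begin{proof}
Let $\fp{l\A}=c$, $l\in\N$. If $\A=p/q$ in lowest terms, then $cq\in\N$. The number of $k\le q-1$ with $\fp{k\A}<c$ is then $cq-1<c(q-1)$.

If $\A$ is irrational, take a convergent $p/q<\A$ with $q>l$, and put $\theta=q\A-p\in(0,1/q)$. For $1\le k\le q$ we have $q\fp{k\A}=i_k+k\theta$, where $i_k=(kp\bmod q)$. Exactly $i_l$ of these $k$ satisfy $\fp{k\A}<c$, and $i_l<i_l+l\theta=cq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
For each $j\geq1$ there is an odd $k<L$ such that $r_j$ is the mediant of $p/q=r_{j-1}$ and $p'/q'=p_k/q_k$. For this pair we have $p'q-pq'=1$ and $r_j\le\A<p'/q'$, while $d=d_j$ and $\sigma=\fp{cn_{j-1}}$.

Clearly {\bf (C1)} implies {\bf (C3)}. By Lemma \ref{lem:nec}, {\bf (C3)} implies \eqref{eq:step}. Now assume \eqref{eq:step}. The integer $r_0$ is in $\HH^*(c)$, so by Lemma \ref{lem:suf} every $r_j$ is. The functions $D_n$ are upper semicontinuous, so $\HH^*(c)$ is closed and contains $\A$. Together with Lemma \ref{lem:mono}, this proves that the four conditions are equivalent.

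Outside $\EE(c)$, the definitions of $\HH(c)$ and $\HH^*(c)$ agree. So the last assertion follows from Lemma \ref{lem:end}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rat}]
We must show that a number $\A\in\HH^*(c)$ lies in $\EE(c)$ if and only if $\sum_jd_j=c$. If $\A\in\EE(c)$, then $\A$ is rational, $\A=r_j$ for the last $j$, and $cn_j\in\Z$. By \eqref{eq:rest} the sum equals $c$.

Conversely, let the sum be $c$. Its terms lie in $\frac1m\Z$, so \eqref{eq:rest} gives $m\mid n_j$ for some $j$. If $n_{j+1}$ existed, {\bf (C4)} would give $m\mid n_{j+1}$, but $n_j$ and $n_{j+1}$ are coprime. So $\A=r_j$, and $cn_j\in\Z$ shows that $\A\in\EE(c)$.
\end{proof}

\section{Proof of Theorem \ref{thm:dim}: rational $c$ and upper bounds}\label{sec:upper}

The sets $\HH(c)$ and $\HH^*(c)$ are $1$-periodic and differ by a countable set. So we may work with the irrational numbers in $\HH^*(c)\cap(0,1)$.

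\begin{proof}[Proof of {\rm (A)}]
Corollary \ref{cor:rat} gives $\HH_m\subset\HH(c)$, as was already shown in \cite{BR}. It also shows that an irrational $\A\in\HH(c)$ has $m\mid q_k$ for all large odd $k$. For those $k$, the relation $q_{k+2}=a_{k+2}q_{k+1}+q_k$ and $\gcd(q_k,q_{k+1})=1$ give $m\mid a_{k+2}$. By \eqref{eq:BR}, $\HH(c)\setminus\Q$ is therefore covered by countably many M\"obius images of $\HH_m\setminus\Q$. Hence $\hdim\HH(c)=s_m$.

Put $\lambda=\sqrt m$. By \eqref{eq:BR} and the identity
$$
\lambda\,[0;mb_1,b_2,mb_3,b_4,\dots]=[0;\lambda b_1,\lambda b_2,\lambda b_3,\lambda b_4,\dots],
$$
$s_m$ is the dimension of the limit set of the maps $g_b(y)=1/(\lambda b+y)$, $b\in\N$, of the interval $[0,1/\lambda]$. These maps have disjoint images, and
$$
m^{-1}(b+1)^{-2}\le|g_b'|\le m^{-1}b^{-2}.
$$
Covering by cylinders gives $s_m\le s^+$, where $\zeta(2s^+)=m^{s^+}$. For finitely many of the $g_b$, the attractor has dimension at least the root of $\sum_b(\min|g_b'|)^s=1$ \cite[Proposition 9.7]{Fa}. So $s_m\geq s^-$, where $\zeta(2s^-)-1=m^{s^-}$. (Both roots are taken in $(\frac12,\infty)$.) We have $s^+<1$ because $\zeta(2)<2$. Finally, $\zeta(2s)=(2s-1)^{-1}+O(1)$ gives $2s^\pm-1=m^{-1/2}+O(m^{-1}\log m)$.
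\end{proof}

From here to the end of Section \ref{sec:lower}, $c$ is irrational.

\begin{lemma}\label{lem:half}
$\hdim\HH^*(c)\le\frac12$.
\end{lemma}

\begin{proof}
Fix $s>\frac12$, and choose $R\in\N$ with $\zeta(2s)\sum_{a>R}a^{-2s}\le\frac12$. Let $\A\in\HH^*(c)\cap(0,1)$ be irrational. For odd $k$ put $\tau_k=\fp{-cq_k}>0$ and $\sigma_{k-1}=\fp{cq_{k-1}}$. By \eqref{eq:rest} and the recurrence for the $q_k$,
$$
\sigma_{k+1}=\sigma_{k-1}-a_{k+1}\tau_k,\qquad \tau_{k+2}\equiv\tau_k-a_{k+2}\sigma_{k+1}\pmod1 .
$$
Thus $\tau_k\to0$, and $\sigma_{k+1}$ decreases strictly to a limit $r\in[0,1)$.

Suppose that $a_{k+2}\le R$ for infinitely many odd $k$. Then the congruence shows that $r$ is rational, with denominator at most $R$. Put $\eta_{k+1}=\sigma_{k+1}-r>0$. For large odd $k$ with $a_{k+2}\le R$, the number $\tau_k-\tau_{k+2}-a_{k+2}\eta_{k+1}$ is congruent to $a_{k+2}r$ and is less than $1/R$ in absolute value. So it is zero, and
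$$
\eta_{k+1}=\eta_{k-1}-a_{k+1}\tau_k,\qquad\tau_{k+2}=\tau_k-a_{k+2}\eta_{k+1}.
$$
From $\tau_{k+2}>0$ we get $0<\eta_{k+1}<\tau_k$, and from $\eta_{k+3}>0$ we get $0<\tau_{k+2}<\eta_{k+1}$. Consequently
\begin{equation}\label{eq:forced}
a_{k+1}=[\eta_{k-1}/\tau_k],\qquad a_{k+2}=[\tau_k/\eta_{k+1}].
\end{equation}
This pair is determined by $c$, $r$ and $a_1,\dots,a_k$.

It follows that the irrationals in $\HH^*(c)\cap(0,1)$ are covered by countably many sets $F$ of the following kind. We fix a rational $r$, an odd $k_0$ and the entries $a_1,\dots,a_{k_0}$. For each odd $k\geq k_0$ we require that either $a_{k+2}>R$ or \eqref{eq:forced} holds.

For odd $k\geq k_0$, let $S_k$ be the sum of $q_k^{-2s}$ over the strings $(a_1,\dots,a_k)$ that occur in $F$. Since $q_{k+2}\geq\max(2,a_{k+1}a_{k+2})\,q_k$,
$$
S_{k+2}\le\Big(2^{-2s}+\zeta(2s)\sum_{a>R}a^{-2s}\Big)S_k\le S_k .
$$
The numbers beginning with a given string $(a_1,\dots,a_k)$ form an interval of length at most $q_k^{-2}$. Hence $\hdim F\le s$.
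\end{proof}

\begin{proof}[Proof of {\rm (C)}]
Suppose that $\HH^*(c)$ contains an irrational $\A$ that is not a Liouville number. We show that $\Sigma(c)<\infty$. This suffices, because the Liouville numbers form a set of dimension zero.

There is $T>1$ with $q_{k+2}\le q_k^T$ for all large $k$. So, for large $\nu$, the number of odd $k$ with $Q_\nu<q_k\le Q_{\nu+1}/2$ is at least
$$
\frac{\log\log Q_{\nu+1}-\log\log Q_\nu}{\log T}-C,
$$
with $C$ independent of $\nu$. Let $\nu$ be even. Then $0<c-P_\nu/Q_\nu<1/(Q_\nu Q_{\nu+1})$. For each of these $k$, the number $cq_k$ therefore exceeds a point of $Q_\nu^{-1}\Z$ by a positive amount less than $1/(2Q_\nu)$. Hence $\fp{-cq_k}>1/(2Q_\nu)$.

Different $\nu$ give different $k$, so {\bf (C2)} implies
$$
\sum_{\nu\geq2,\ \nu\ \mathrm{even}}\frac{\log\log Q_{\nu+1}-\log\log Q_\nu-C\log T}{Q_\nu}<\infty .
$$
As the $Q_\nu$ grow at least exponentially, $\Sigma(c)<\infty$.
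\end{proof}

For rational $c$, the uncountability of $\HH(c)$ follows from (A). For irrational $c$, take all $a_{k+1}=1$, $k$ odd. Given $a_1,\dots,a_{k-1}$, the number $cq_{k-1}$ is irrational, so infinitely many values of $a_k$ give $\fp{-cq_k}<2^{-k}c$. By {\bf (C2)}, $\HH^*(c)$ is uncountable, and so is $\HH(c)$.

\section{Proof of Theorem \ref{thm:dim}: the lower bound}\label{sec:lower}

It remains to prove that $\hdim\HH^*(c)\geq\frac12$ when $\Sigma(c)<\infty$. We construct a Cantor set of numbers of the form
$$
\A=[0;e_0,1,e_1,1,e_2,1,\dots].
$$
For these numbers $n_j=q_{2j}$ and $n_1=e_0+1$, and for $j\geq1$ we have, in the notation \eqref{eq:dj},
\begin{equation}\label{eq:rec}
n_{j+1}=(e_j+2)n_j-n_{j-1},\qquad d_{j+1}\equiv d_j-e_j\,cn_j\pmod1 .
\end{equation}
We need many choices for each $e_j$, while keeping $\sum d_j\le c$.

Fix $0<\ep<\frac1{100}$. Below, ``large'' means larger than a constant depending only on $c$ and $\ep$. A \emph{word of index $j\geq1$} is a string $(e_0,\dots,e_{j-1})$ of positive integers. It determines $n_{j-1}$, $n_j$ and $d_j$, as well as
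$$
A_j=n_j^{\ep},\qquad M_j=A_j^\ep .
$$

\begin{definition}
A word of index $j$ is \emph{good} if $\|m\,cn_j\|>1/A_j$ for all integers $1\le m\le M_j$. A \emph{step} from a word of index $j$ is a set of allowed values of $e_j$. The step is \emph{rich} if, for $B=A_j$ or for $B=A_j^{1/2}$, it consists of at least $B^{1-11\ep}$ integers from $[B,2B]$.
\end{definition}

If $n_j$ is large, a rich step gives
\begin{equation}\label{eq:growth}
n_j^{1+\ep/2}\le n_{j+1}\le n_j^{1+2\ep}.
\end{equation}

A \emph{block} from a word $w$ is a finite tree of extensions of $w$, built by one or more rich steps, all of whose terminal words are good. The \emph{cost} of a branch of the block is the sum of the new numbers $d_j$ along it.

In the next two lemmas $w$ is a good word, and the indices are shifted so that $w$ has index $0$. We write $n=n_0$, $A=A_0$, $M=M_0$, and assume that $n$ is large. The first lemma applies when $c$ is not very close to a fraction with small denominator.

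\begin{lemma}\label{lem:far}
Suppose that $\|Qc\|\geq n^{-3}$ for all integers $1\le Q\le M^5$. Then there is a block from $w$ in which every branch costs at most $M^{-1/3}$.
\end{lemma}

\begin{proof}
\noindent{\bf The first step.} Let $m$ be the largest convergent denominator of $cn$ not exceeding $A$. Then $\|m\,cn\|<1/A$, so $m>M$ because $w$ is good. As $e$ runs through $m$ consecutive integers, the points $d_0-e\,cn$ (mod~1) are obtained from $m$ equally spaced points by shifts of less than $1/m$. Hence at least $6m/M-3\geq3m/M$ of them lie in $[6/M,12/M]$. The interval $[A,2A]$ contains at least $A/(2m)$ disjoint runs of $m$ consecutive integers. So at least $A/M=A^{1-\ep}$ integers $e_0\in[A,2A]$ give
$$
6/M\le d_1\le12/M .
$$
We allow these values.

\smallskip
\noindent{\bf The later steps.} We stop at the first good word of index $j\geq1$. If the word of index $j$ is not good, choose $m_j\in\N$ and $\eta_j\in\R$ with
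$$
m_j\le M_j,\qquad m_j(cn_j-\eta_j)\in\Z,\qquad|\eta_j|\le1/A_j .
$$
Since $c$ is irrational, $\eta_j\ne0$. We allow all multiples $e_j$ of $m_j$ in $[A_j^{1/2},2A_j^{1/2}]$, except that for $j=2$ we discard the values (at most two) for which
\begin{equation}\label{eq:discard}
|(e_2+2)\eta_2-\eta_1|<|\eta_2| .
\end{equation}
These steps are rich. By \eqref{eq:rec}, $d_{j+1}\equiv d_j-e_j\eta_j\pmod 1$, and by \eqref{eq:growth},
$$
\sum_{j\geq1}|e_j\eta_j|\le\sum_{j\geq1}2A_j^{-1/2}\le4A^{-1/2}\le1/M .
$$
So all the new $d_j$ lie in $[5/M,13/M]$.

\smallskip
\noindent{\bf The number of steps.} Suppose that, along some branch, none of the words of indices $1,\dots,K$ is good, where $K\geq4$. For $2\le j<K$, the number $\eta_{j+1}-(e_j+2)\eta_j+\eta_{j-1}$ is rational by \eqref{eq:rec}. By \eqref{eq:growth}, its denominator is at most $m_{j-1}m_jm_{j+1}\le A_j^{4\ep}$, and its absolute value is at most $6A_j^{-1/2}$. Therefore it vanishes:
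$$
\eta_{j+1}=(e_j+2)\eta_j-\eta_{j-1}\qquad(2\le j<K).
$$
Since we discarded the values \eqref{eq:discard}, $|\eta_3|\geq|\eta_2|$. By induction,
$$
|\eta_{j+1}|\geq e_j|\eta_j|\geq n^{\ep/2}|\eta_j|\qquad(3\le j<K).
$$

Next, $n_2$ and $n_3$ are coprime, so $un_3-vn_2=1$ for some integers $0\le u,v\le n_3$. Put $Q=m_2m_3$. By \eqref{eq:growth}, $n_3\le n^{1.1}$, so $Q\le M^5$. We have $Qc\equiv Q(u\eta_3-v\eta_2)\pmod1$, and the hypothesis gives
$$
n^{-3}\le\|Qc\|\le2Qn_3|\eta_3|\le n^2|\eta_3| .
$$
Hence $1\geq|\eta_K|\geq n^{-5+(K-3)\ep/2}$, that is, $K\le3+10/\ep$.

So every branch ends after at most $4+10/\ep$ steps. Its cost is at most $13(4+10/\ep)/M\le M^{-1/3}$.
\end{proof}

The second lemma treats the remaining case. It is here that the terms of $\Sigma(c)$ appear.

\begin{lemma}\label{lem:near}
Suppose that $\|Qc\|<n^{-3}$ for some integer $1\le Q\le M^5$, and take the least such $Q$. Then $Q=Q_\nu$ for some $\nu$, and $Q>M$. There is a block from $w$ in which every branch costs at most
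$$
M^{-1/3}\quad\text{if $\nu$ is odd},\qquad\quad M^{-1/3}+\frac3\ep\cdot\frac{\log\log Q_{\nu+1}}{Q_\nu}\quad\text{if $\nu$ is even}.
$$
Each terminal word of the block, of index $K$ say, satisfies $\|Qc\|>n_K^{-3}$.
\end{lemma}

\begin{proof}
Write $c=P/Q+\delta$ with $P\in\Z$ and $Q|\delta|<n^{-3}$. The minimality of $Q$ gives $\gcd(P,Q)=1$. By Legendre's theorem, $P/Q$ is a convergent $P_\nu/Q_\nu$ of $c$. Thus $|\delta|>1/(2Q_\nu Q_{\nu+1})$, and $\delta>0$ exactly when $\nu$ is even. Put $g=\gcd(n,Q)$. Then $\|(Q/g)\,cn\|\le Qn|\delta|<1/A$. Since $w$ is good,
\begin{equation}\label{eq:Qg}
Q\geq Q/g>M .
\end{equation}

In every step we allow all $e_j\in[A_j^{1/2},2A_j^{1/2}]$ in one residue class modulo $Q$, to be specified below. These steps are rich, because $Q\le A_j^{5\ep}$. We stop at the first index $K$ with
\begin{equation}\label{eq:stop}
|\delta|n_K>1/A_K .
\end{equation}
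This gives the last assertion of the lemma. As $|\delta|<n^{-3}$, \eqref{eq:growth} shows that $K\geq3$. It also shows that
$$
n^{(1+\ep/2)^{K-1}}\le n_{K-1}\le1/|\delta|\le Q_{\nu+1}^3 .
$$
So the tree is finite, and
\begin{equation}\label{eq:K}
K-1\le\frac3\ep\log\log Q_{\nu+1}.
\end{equation}
For $1\le j\le K$, the minimality of $K$ gives
\begin{equation}\label{eq:small}
|\delta|n_j\le(e_{j-1}+2)/A_{j-1}\le4A_{j-1}^{-1/2}<1/Q .
\end{equation}

\smallskip
\noindent{\bf The terminal words are good.} Let $1\le m\le M_K$. The number $m\,cn_K$ differs from a point of $Q^{-1}\Z$ by $m\delta n_K$. By \eqref{eq:stop}, \eqref{eq:small} and \eqref{eq:growth},
$$
1/A_K<|m\delta n_K|\le4A_{K-1}^{2\ep-1/2}\le1/(2Q).
$$
So its distance to $Q^{-1}\Z$, and hence to $\Z$, exceeds $1/A_K$.

\smallskip
\noindent{\bf The residue classes.} Put $x_j=Pn_j$ and $y_j=-P(n_j-n_{j-1})$. Then
$$
y_{j+1}=y_j-e_jx_j,\qquad x_{j+1}=x_j-y_{j+1},\qquad d_j\equiv\frac{y_j}Q-\delta(n_j-n_{j-1})\pmod1 .
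$$

We first make $x_1$ coprime to $Q$ at small cost. Let $y\in\{1,\dots,g\}$ be congruent to $y_0$ modulo $g$. Since $\gcd(x_0,Q)=g$, the class of $e_0$ can be chosen so that $y_1\equiv y+gt\pmod Q$, for any prescribed integer $t$. Then $x_1\equiv x_0-y-gt\pmod Q$. A prime factor of $g$ divides $x_0$ but not $y_0$, so it never divides $x_1$. Any other prime factor $\ell$ of $Q$ divides $x_1$ for exactly one class of $t$ modulo $\ell$.

Let $\omega$ be the number of distinct prime factors of $Q$. By inclusion--exclusion, among any $J$ consecutive values of $t$ at least $2^{-\omega}J-2^\omega$ make $x_1$ coprime to $Q$. So we can take such a $t$ with $0\le t\le4^\omega$. Since $4^\omega=Q^{o(1)}$ and $M<Q\le M^5$, we have $t\le M^{1/4}$. By \eqref{eq:Qg},
$$
1/Q\le(y+gt)/Q\le2M^{-3/4},
$$
and \eqref{eq:small} gives $d_1\le3M^{-3/4}$.

Now $x_1$ is invertible modulo $Q$. We choose the class of $e_1$ so that $y_2\equiv1\pmod Q$ if $\delta>0$, and $y_2\equiv0\pmod Q$ if $\delta<0$. For $j\geq2$ we take $e_j\equiv0\pmod Q$, so that $y_j\equiv y_2\pmod Q$ for $2\le j\le K$.

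\smallskip
\noindent{\bf The cost.} If $\delta<0$, then \eqref{eq:small} gives $d_j=|\delta|(n_j-n_{j-1})$ for $2\le j\le K$. These terms add up to at most $|\delta|n_K\le4A^{-1/2}$. If $\delta>0$, then $d_j=1/Q-\delta(n_j-n_{j-1})<1/Q$ for $2\le j\le K$, and we use \eqref{eq:K}. Since $3M^{-3/4}+4A^{-1/2}\le M^{-1/3}$, the stated bounds follow.
\end{proof}

We return to the original indices.

\begin{lemma}\label{lem:root}
There are good words $(e_0)$ with $d_1<c/2$ and $n_1$ arbitrarily large.
\end{lemma}

\begin{proof}
Fix a quadratic irrational $\gamma\in(c/2,c)$, and $\kappa>0$ such that $\|m\gamma\|\geq\kappa/m$ for all $m\in\N$. For each large $\nu$ there is an integer $n_1\in[Q_\nu,2Q_\nu)$ with $\|cn_1-\gamma\|\le2/Q_\nu\le4/n_1$. Take $e_0=n_1-1$. Then $d_1=\fp{c-cn_1}$ is close to $c-\gamma$, so $d_1<c/2$. For $1\le m\le M_1$,
$$
\|m\,cn_1\|\geq\kappa/M_1-4M_1/n_1>1/A_1 .\qedhere
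$$
\end{proof}

\begin{proof}[Proof of {\rm (B)}]
Start from a word given by Lemma \ref{lem:root}. Attach to it a block from Lemma \ref{lem:far} or Lemma \ref{lem:near}, do the same at every terminal word, and continue indefinitely. Let $F$ be the set of numbers $\A$ given by the infinite branches of the resulting tree.

Follow one branch. The denominator $n_j$ at least doubles in each block. Each index $\nu$ arises from Lemma \ref{lem:near} at most once, by the last assertion of that lemma, and it satisfies $Q_\nu>M_1$. Hence
$$
\sum_{j\geq2}d_j\le\sum_{i\geq0}(2^in_1)^{-\ep^2/3}+\frac3\ep\sum_{\nu\ \mathrm{even},\ Q_\nu>M_1}\frac{\log\log Q_{\nu+1}}{Q_\nu}.
$$
Since $\Sigma(c)<\infty$, this is less than $c/2$ if $n_1$ is large. Then {\bf (C2)} holds, so $F\subset\HH^*(c)$.

For a word $w$ of index $j$, let $I(w)$ be the interval of numbers whose CF expansion begins with $0,e_0,1,\dots,e_{j-1},1$. Its length is $1/(q_{2j}(q_{2j}+q_{2j-1}))\geq1/(2n_j^2)$. Define a probability measure $\mu$ on $F$ by dividing the mass equally among the allowed values at each step. In a rich step $n_{j+1}/n_j\le2B+2\le B^{1+\ep}$, so the number of allowed values is at least $(n_{j+1}/n_j)^{1-12\ep}$. Therefore
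$$
\mu(I(w))\le(n_1/n_j)^{1-12\ep}.
$$

Given $X\geq n_1$, consider the words of the tree with $n_{j-1}\le X<n_j$. Their intervals cover $F$ and have disjoint interiors. By \eqref{eq:growth}, each has length at least $\rho=\frac12X^{-2-4\ep}$. An interval $U$ of length $\rho$ meets at most three of them, so
$$
\mu(U)\le3(n_1/X)^{1-12\ep}=O\big(\rho^{(1-12\ep)/(2+4\ep)}\big).
$$
The mass distribution principle \cite[Chapter 4]{Fa} gives $\hdim F\geq(1-12\ep)/(2+4\ep)$. Letting $\ep\to0$ and using Lemma \ref{lem:half}, we obtain (B).
\end{proof}

\section{Background: Heavy sequences}

A sequence in $S^1=\R/\Z$ is \emph{heavy} for a set $J$ if, for every $n$, at least $n|J|$ of its first $n$ terms lie in $J$. The notion goes back to an ergodic lemma of Peres \cite{Pe}, which provides heavy orbits for closed sets when the map is fixed and the starting point is free. For a fixed rotation and $J=[0,\frac12]$, the set of such starting points was studied by Ralston \cite{Ra}. In \cite{BR} and in the present paper it is the rotation that varies. The passage from rational to irrational $\A$ by a closure argument, used in the proof of Theorem \ref{thm:crit}, is taken from \cite{BR}.

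A weaker property than heaviness is that the discrepancy $D_n(\A)$ be bounded on one side. Dupain and S\'os \cite{DS} gave conditions for it. Ro\c cadas and Schoissengeier \cite{RS} expressed the extreme values of the discrepancy, up to a bounded error, through the numbers $a_{k+1}$ and $\fp{cq_k}$; see also \cite{Bo}. The odd indices govern the minimum there, as they do in {\bf (C2)}, but an estimate with a bounded error does not decide heaviness.

Ying and Zheng \cite{YZ} proved that, for $c=h/m$ in lowest terms and irrational $\A$, the discrepancy is bounded below if and only if $m\mid q_k$ for all large odd $k$. They also showed that the $\A$ with one-sidedly bounded discrepancy form a set of dimension strictly between $0$ and $1$. The equality $\hdim\HH(h/m)=\hdim\HH_m$ in Theorem \ref{thm:dim}(A) can be deduced from their criterion and \cite{BR}. Their description of the orbit as a periodic pattern with one changing entry is close to \eqref{eq:code}. We know of no earlier characterization of $\HH(c)$ for $1/c\notin\N$, and of no earlier determination of its dimension for an irrational $c$.

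The covering argument in Lemma \ref{lem:half} is a variant of Good's \cite{Go}. Summed over all $\nu$, the series $\Sigma(c)$ is that of P\'erez-Marco \cite{PM}. Cheung, Hubert and Masur \cite{CHM} showed that this full series decides whether the nonergodic directions of a billiard with a barrier have dimension $\frac12$ or $0$. Parts (B) and (C) of Theorem \ref{thm:dim} are a one-sided analogue of their dichotomy. We use none of their results, but the count of steps on a $\log\log$ scale, and the alternation between a Diophantine and a Liouville construction, have counterparts in their proof.

Finally, consider intervals in general position. Boshernitzan and Ralston \cite[Section 3]{BR} observed that for some finite unions of closed intervals no sequence $(kx)_{k\geq1}$ is heavy. They asked whether this can happen for a single closed interval. It cannot.

\begin{theorem}\label{thm:J}
For every closed interval $J\subset S^1$ there is a rational $x$ such that $(kx)_{k\geq1}$ is heavy for $J$.
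\end{theorem}

\begin{proof}
If $0\in J$ or $|J|=0$, take $x=0$. Otherwise $J=[a,b]$ with $0<a<b<1$. Replacing $J$ by $-J$ if necessary, we may assume that $a+b\le1$.

\smallskip
\noindent{\bf Case 1:} $b\geq2a$. Let $n\le1/a$ be a positive integer and $x=1/n$. In each period of $(kx)$ the first $[bn]$ terms are in $J$ and the others are not. So the sequence is heavy if $[bn]\geq(b-a)n$, that is, if $\fp{bn}\le an$. Suppose that this fails for $n=[1/a]\geq3$. Then $\fp{bn}>an>1-a\geq b$, and
$$
\fp{b(n-1)}=\fp{bn}-b<1-2a<a(n-1).
$$
So $x=1/(n-1)$ works.

\smallskip
\noindent{\bf Case 2:} $b<2a$. Put $n=[1/|J|]\geq2$. If $J$ contains a fraction $x=p/q$ with $q\le n$, then $kx\in J$ whenever $k\equiv1\pmod q$. As $1/q\geq|J|$, the sequence is heavy.

Suppose that there is no such fraction. Then $J$ lies strictly between two consecutive Farey fractions of order $n$, with denominators $q,q'$ satisfying $q+q'\geq n+1$. If $q,q'\geq2$, their distance is $1/(qq')\le1/(n+1)<|J|$, which is impossible. The two remaining gaps are $(0,\frac1n)$ and $(1-\frac1n,1)$. The first is excluded by $b>2|J|>\frac2{n+1}\geq\frac1n$, and the second by $a<\frac12$.
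\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} B.~Borda, \emph{Equidistribution of continued fraction convergents in $\mathrm{SL}(2,\Z_m)$ with an application to local discrepancy}, arXiv:2303.08504.

\bibitem{BR} M.~Boshernitzan and D.~Ralston, \emph{Continued fractions and heavy sequences}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3177--3185; arXiv:0911.2054.

\bibitem{CHM} Y.~Cheung, P.~Hubert and H.~Masur, \emph{Dichotomy for the Hausdorff dimension of the set of nonergodic directions}, Invent. Math. \textbf{183} (2011), 337--383.

\bibitem{DS} Y.~Dupain and V.~T.~S\'os, \emph{On the one-sided boundedness of discrepancy-function of the sequence $\{n\alpha\}$}, Acta Arith. \textbf{37} (1980), 363--374.

\bibitem{Fa} K.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{Go} I.~J.~Good, \emph{The fractional dimensional theory of continued fractions}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 199--228.

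\bibitem{Kh} A.~Ya.~Khinchin, \emph{Continued Fractions}, University of Chicago Press, 1964.

\bibitem{Pe} Y.~Peres, \emph{A combinatorial application of the maximal ergodic theorem}, Bull. London Math. Soc. \textbf{20} (1988), 248--252.

\bibitem{PM} R.~P\'erez-Marco, \emph{Sur les dynamiques holomorphes non lin\'earisables et une conjecture de V.~I.~Arnold}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 565--644.

\bibitem{Ra} D.~Ralston, \emph{$1/2$-heavy sequences driven by rotation}, arXiv:1106.0577.

\bibitem{RS} L.~Ro\c cadas and J.~Schoissengeier, \emph{On the local discrepancy of $(n\alpha)$-sequences}, J. Number Theory \textbf{131} (2011), 1492--1497.

\bibitem{YZ} J.~Ying and Y.~Zheng, \emph{On the one-sided boundedness of the local discrepancy of $\{n\alpha\}$-sequences}, Acta Arith. \textbf{206} (2022), 97--114; arXiv:2210.08441.

\end{thebibliography}

\end{document}
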